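\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{Global well posedness and a critical homogeneity\\ for a linear coagulation equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

This paper deals with the linear problem that underlies the construction of classical solutions of the coagulation equation beyond the gelation time. The equation is
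\begin{equation}\label{coag}
\partial_t f(x)=\frac12\int_0^x \big((x-y)y\big)^{\lambda/2}f(x-y)f(y)\,dy-f(x)\int_0^\infty (xy)^{\lambda/2}f(y)\,dy .
\end{equation}
For $1<\lambda\le2$ its solutions lose mass in finite time (cf. \cite{EMP}), and the flux of mass towards infinity is expected to be carried by a tail $x^{-(3+\lambda)/2}$ (cf. \cite{vDE}). Linearising around a nonnegative function $f_0$ with such a tail one obtains
\begin{gather}
\partial_t h=\cL h+\mu,\qquad h(0)=h_0,\label{lin}\\
\cL h=a*(x^{\lambda/2}h)-x^{\lambda/2}h\int_0^\infty a\,dy-a\int_0^\infty y^{\lambda/2}h\,dy,\qquad a=x^{\lambda/2}f_0.\nonumber
\end{gather}

Escobedo and Vel\'azquez computed in \cite{EV1} the fundamental solution for the exact power law. In \cite{EV2} they deduced from it, by a continuation method, that (\ref{lin}) is well posed for short times when $1<\lambda<2$ and $h_0=0$. They assume that $f_0\in C^{1,\gamma}$, that $f_0=Ax^{-(3+\lambda)/2}(1+O(x^{-\delta}))$ with corresponding bounds on the derivative, and that $\mu$ decays like $x^{-2-\delta}$ in local Sobolev norms. With this theorem they constructed in \cite{EV3} classical solutions of (\ref{coag}) that lose mass, unique among functions with the same asymptotic structure. We know of no later improvement of these results.

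We prove here that (\ref{lin}) is well posed, globally in time and for every $\lambda>1$, with no smoothness of $f_0$ and no rate of convergence to the power law. The initial datum may have the same tail as $f_0$, the decay of $\mu$ is relaxed to a Dini condition, and uniqueness holds among all functions with $x^{\lambda/2}h$ integrable. The solution is bounded by $x^{-(3+\lambda)/2}$ in quadratic mean on dyadic intervals, and pointwise if the relative error in $f_0$ is $O(1/\log x)$. Both the Dini condition and the rate $1/\log x$ are optimal.

It is then natural to ask whether convergence to a power law is needed at all, or whether the bounds
\begin{equation}\label{twosided}
c\,(1+x)^{-(3+\lambda)/2}\le f_0(x)\le C\,(1+x)^{-(3+\lambda)/2}
\end{equation}
are enough. We answer this question in the whole range $1<\lambda<2$. There is a critical homogeneity $\lambda_c\in[6/5,4/3)$, defined by means of a quotient of Gamma functions. If $\lambda\le\lambda_c$ the problem is well posed for every $f_0$ satisfying (\ref{twosided}). If $\lambda_c<\lambda<2$ there are a smooth $f_0$ satisfying (\ref{twosided}) and a smooth, rapidly decreasing source for which there is no solution on any time interval.

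The inequality that defines $\lambda_c$ also has a nonlinear consequence: for $\lambda<\lambda_c$, the solutions of \cite{EV3} are unique among all weak solutions of (\ref{coag}). To our knowledge, uniqueness of weak solutions of (\ref{coag}) after gelation was known only in the solvable case $\lambda=2$ (cf. \cite{NZ} and the survey \cite{La}).

We take from \cite{EV2} the dyadic framework and the idea that $\cL$ acts as half a derivative for large $x$, but we use neither the results of that paper nor the fundamental solution. We first estimate the solutions of the resolvent equation by a weak norm, defined through the Bernstein transform used in \cite{MP}. That norm is then controlled by rescaling and a Liouville theorem, in the spirit of \cite{Si}. The Liouville theorem follows from the sign of the real part of a Mellin symbol. For the exact power law this symbol is the one found in \cite{EV1}; signs of related symbols are studied in \cite{HNV} for kernels of homogeneity one. Uniqueness and the counterexample rest on the explosion time of a jump process (see \cite{Wa} for the link between explosion and gelation). The nonlinear result uses the relative entropy method (cf. \cite{Da}).

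The paper is organised as follows. Section 2 contains the definitions and the statements. Section 3 collects the properties of the symbols involved. Interior estimates are obtained in Section 4 and the resolvent estimate in Section 5. The main results are proved in Sections 6 to 9.

\section{Functional setting and main results.}

We write
\[
\alpha=\frac\lambda2,\qquad \beta=\frac{\lambda-1}2>0,\qquad a=x^\alpha f_0,\qquad m=\int_0^\infty a\,dx .
\]
The function $f_0$ is measurable and, for some positive constants $b$ and $B$,
\begin{equation}\label{H}
0\le a(x)\le B(1+x)^{-3/2}\quad(x>0),\qquad \int_x^\infty a\,dy\ge b\,x^{-1/2}\quad(x\ge1).
\end{equation}
This is implied by (\ref{twosided}). Convergence to the power law, when it is assumed, means only that
\begin{equation}\label{A}
\lim_{x\to\infty}x^{1/2}\int_x^\infty a\,dy\quad\hbox{exists.}
\end{equation}

The letter $Z$ stands for $L^\infty$ or for a Sobolev space $H^\sigma$, $\sigma\ge0$, with $H^0=L^2$. We set $N_Z(u;R)=\|u(R\,\cdot)\|_{Z(1/2,2)}$. Sums and suprema in $R$ run over the integer powers of $2$. We define
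\begin{align*}
\|u\|_{X_Z}&=\sum_{R<1}R\,N_Z(u;R)+\sup_{R\ge1}R^{3/2}N_Z(u;R),\\
\|F\|_{Y_Z}&=\sum_{R}R(1+R)\,N_Z(F;R),\\
\|\mu\|_{\mathcal Y_Z(T)}&=\sum_{R<1}R^{1+\alpha}\int_0^TN_Z(\mu(t);R)\,dt\\
&\quad+\sum_{R\ge1}R^{2}\sup_{0\le t_0\le T}R^\beta\int_{t_0}^{\min(t_0+R^{-\beta},T)}N_Z(\mu(t);R)\,dt ,
\end{align*}
and we write $X$, $Y$ when $Z=L^2$. Notice that $X_Z\subset X\subset L^1$. We say that $Z$ is \emph{admissible} in the following cases:
\begin{itemize}
\item $Z=L^2$, with no further condition;
\item $Z=H^\sigma$, if $N_Z(a;R)\le C(1+R)^{-3/2}$ for all $R$;
\item $Z=L^\infty$, if $a=a_{\rm s}+a_{\rm r}$ on $[2,\infty)$, where $|a_{\rm s}|+x|a_{\rm s}'|\le Cx^{-3/2}$ and $|a_{\rm r}|\le Cx^{-3/2}/\log x$.
\end{itemize}
A \emph{solution} of (\ref{lin}) on $[0,T]$ is a function $h$ such that $x^\alpha h\in L^1((0,T)\times\RR^+)$ and $h(t)=h_0+\int_0^t(\cL h+\mu)\,ds$ in $L^1_{loc}(0,\infty)$ for every $t\in[0,T]$.

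Finally, let
\[
d_\alpha(s)=\frac{\Gamma(\alpha-s)}{\Gamma(-s)} .
\]
We denote by $\alpha_c$ the supremum of those $\alpha\in(1/2,1)$ for which $\Re d_\alpha\ge0$ on some vertical line of the strip $\alpha<\Re s<1$, and we set $\lambda_c=2\alpha_c$. We show in Lemma \ref{Lgamma} that $6/5\le\lambda_c<4/3$.

\begin{theo}\label{T1}
Let $\lambda>1$, let $f_0$ satisfy (\ref{H}), and suppose that either (\ref{A}) holds or $\lambda\le\lambda_c$. Let $Z$ be admissible. There are constants $C$ and $\kappa$ such that, for all $T>0$, $x^\alpha h_0\in X_Z$ and $\mu\in\mathcal Y_Z(T)$, problem (\ref{lin}) has a unique solution on $[0,T]$, and
\begin{equation}\label{main}
\sup_{0\le t\le T}\|x^\alpha h(t)\|_{X_Z}\le Ce^{\kappa T}\big(\|x^\alpha h_0\|_{X_Z}+\|\mu\|_{\mathcal Y_Z(T)}\big).
\end{equation}
For $\mu=0$ the solution is given by an analytic semigroup.
\end{theo}

\begin{theo}\label{T2}
Let $\lambda_c<\lambda<2$. There exist a smooth $f_0$ satisfying (\ref{twosided}), for which every $Z$ is admissible, and a Schwartz function $\mu=\mu(x)$ supported in $[1,\infty)$, such that (\ref{lin}) with $h_0=0$ has no solution on $[0,T]$ for any $T>0$.
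\end{theo}

The decay required of $\mu$ and of $a_{\rm r}$ cannot be weakened:

\begin{prop}\label{P3}
Let $\omega$ be positive and nonincreasing on $[1,\infty)$.

(i) Under the hypotheses of Theorem \ref{T1}, the problem with $h_0=0$ and $\mu=\omega(x)x^{-2}\one_{x>1}$ has a solution with $\sup_{t\le T}\|x^\alpha h(t)\|_X<\infty$ if and only if $\int_1^\infty\omega(x)\,dx/x<\infty$.

(ii) Let $\lambda>1$ and suppose that $\omega(x)\log x$ is unbounded. There is $f_0$ satisfying (\ref{H}), (\ref{A}) and $|x^{(3+\lambda)/2}f_0-1|\le\omega$ for $x>1$, such that the solution with $\mu=0$ and $h_0=x^{i-(3+\lambda)/2}\one_{x>1}$ has $\sup_{t\le T}\|x^\alpha h(t)\|_{X_{L^\infty}}=\infty$ for every $T>0$.
\end{prop}

Let $\Delta\varphi(x,y)=\varphi(x+y)-\varphi(x)-\varphi(y)$. A \emph{weak solution} of (\ref{coag}) on $[0,T]$ is a family of nonnegative measures on $(0,\infty)$ such that $\sup_t\int(1+x)f(t,dx)<\infty$ and, for every bounded continuous $\varphi$,
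\[
\int\varphi\,f(t,dx)=\int\varphi\,f(0,dx)+\frac12\int_0^t\!\!\iint(xy)^\alpha\Delta\varphi\,f(s,dx)f(s,dy)\,ds .
\]

\begin{theo}\label{T4}
Let $1<\lambda<\lambda_c$. Let $f_1$ be a weak solution of (\ref{coag}) on $[0,T]$ such that $x^{1/2}\int_x^\infty y^\alpha f_1(t,dy)\to A(t)$ as $x\to\infty$, uniformly in $t$, where $0<\inf A\le\sup A<\infty$. Then every weak solution with the same initial datum coincides with $f_1$ on $[0,T]$.
\end{theo}

The solutions of \cite[Theorem 1]{EV3} are bounded and have the form $A_1(t)x^{-(3+\lambda)/2}+O(x^{-(3+\lambda)/2-\delta})$ with $|A_1-1|\le1/2$. Theorem \ref{T4} therefore applies to them when $\lambda<\lambda_c$.

\begin{rem}\rm
Theorem \ref{T1} with $Z=H^\sigma$ contains Theorem 2.1 of \cite{EV2} for $f_0\ge0$ and $A>0$. (No sign condition is listed there, but one is used to obtain the sign of the Fourier symbol.) Indeed, $H^\sigma$ is admissible for $\sigma\le1$ under the hypotheses of \cite{EV2}, and for $\sigma\le3$ under those of the version with $\sigma\in(1,2)$ stated in \cite{EV3}. The space $Y^\sigma_{3/2,2+\delta}$ of those papers, normed as in \cite{EV3}, is embedded in $\mathcal Y_Z(T)$ by the Cauchy--Schwarz inequality. For $R\ge1$, (\ref{main}) bounds $R^{(3+\lambda)/2}N_Z(h(t);R)$ uniformly in $t$. For $R<1$ the bound on $R^{3/2}N_Z(h(t);R)$ follows by integrating (\ref{lin}) in time, since $N_Z(\cL h;R)\le CR^{-1}\|x^\alpha h\|_{X_Z}$ by (\ref{gain}) below.
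\end{rem}

\begin{rem}\rm
We do not decide whether (\ref{A}) can be removed when $\lambda\ge2$. Uniqueness for (\ref{coag}) is left open for $\lambda_c\le\lambda<2$, and also when no solution with a power law tail is available.
\end{rem}

Functions may take complex values and are extended by zero to $x<0$. We denote by $\hat v(p)$ the Laplace transform, so that $\hat v(i\xi)$ is the Fourier transform. We fix smooth cutoffs $0\le\chi_0,\chi_1\le1$. The first is supported in $(1/2,2)$ and satisfies $\sum_R\chi_0(x/R)=1$ for $x>0$. The second equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$.

\section{Some technical results.}

Condition (\ref{H}) is assumed in Sections 3 to 6 unless other hypotheses on $a$ are stated. For $u\in L^1$ and $\Re p\ge0$ we define
\begin{gather*}
u^\circ=u-\Big(\int u\Big)\delta_0,\qquad \cA v=mv-a*v,\qquad \cB u=mu-a*u^\circ,\\
\Psi_u(p)=\int_0^\infty(1-e^{-px})u\,dx,\qquad U=\Psi_a,\qquad \|u\|_*=\sup_{\xi\ne0}\Big|\frac{\Psi_u(i\xi)}{U(i\xi)}\Big| .
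\end{gather*}
Then $\cL h=-\cB(x^\alpha h)$, $(\cB u)^\circ=\cA u^\circ$ and, for bounded $\varphi$,
\begin{equation}\label{weak}
\int\varphi\,\cB u\,dx=-\iint\Delta\varphi(x,y)\,u(x)a(y)\,dx\,dy,\qquad \Psi_{\cB u}=U\Psi_u .
\end{equation}
We shall use two elementary bounds:
\begin{gather}
\int\min(1,x/\ell)^{3/4}|u|\,dx\le C\ell^{-1/2}\|u\|_X\qquad(\ell\ge1),\label{tight}\\
|\Delta\varphi(x,y)|\le C\|\varphi\|_{C^{1,1/2}}\min(1,x)^{3/4}\min(1,y)^{3/4}\qquad\hbox{if }\varphi(0)=0.\label{delta}
\end{gather}
The first is a sum over dyadic intervals. For the second, write $\Delta\varphi=\int_0^x(\varphi'(t+y)-\varphi'(t))\,dt$ when $x\le\min(1,y)$. Notice that $a\in X$, and that (\ref{tight}) gives $|\Psi_u(p)|\le C\min(1,|p|^{1/2})\|u\|_X$.

\begin{lem}\label{LU}
For $\Re p\ge0$ we have $c\min(1,|p|^{1/2})\le\Re U(p)\le|U(p)|\le C\min(1,|p|^{1/2})$.
\end{lem}
\textbf{Proof of Lemma \ref{LU}.} Only the lower bound remains to be proved. For $p=r+i\xi$,
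\[
1-e^{-rx}\cos\xi x\ge\max\big(1-e^{-rx},\tfrac12(1-\cos\xi x)\big),
\]
so it suffices to consider real and imaginary $p$. Let $\ell=\max(1,1/|p|)$. For real $p$ we integrate over $x>\ell$ and use (\ref{H}). For $p=i\xi$, the integral of $a$ over $\{x>\ell:\ {\rm dist}(\xi x,2\pi\mathbb Z)<\varepsilon\}$ is at most $CB\varepsilon\ell^{-1/2}$. We choose $\varepsilon<1$ with $CB\varepsilon\le b/2$ and integrate over the rest of $(\ell,\infty)$. \qed

The inverse of $\cA$ is the convolution with $\cU=\sum_{n\ge0}m^{-n-1}a^{*n}=m^{-1}\delta_0+\cU_c$. The function $\cU_c$ is locally bounded, and $\hat\cU=1/U$ for $\Re p>0$.

\begin{lem}\label{Ltau}
If $u\in X$ and $\tau=\cU*u^\circ$, then $|\hat\tau|\le C\|u\|_X$ on $\Re p>0$, and $|\tau|([0,R])\le C\|u\|_X\log R$ for $R\ge2$.
\end{lem}
\textbf{Proof of Lemma \ref{Ltau}.} Let $\|u\|_X=1$. The first claim holds because $\hat\tau=-\Psi_u/U$. We have $m\tau=u^\circ+a*\tau$ and
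\[
(\hat a\hat\tau)'=-U'\hat\tau-\frac{\hat a}{U}\,(\Psi_u'+\hat\tau U').
\]
We take norms on the line $\Re p=1/R$, $R\ge1$. Plancherel's theorem gives $\|U'\|_2\le CR^{1/2}$. The Hausdorff--Young inequality gives $\|\Psi_u'\|_4\le C\|xe^{-x/R}u\|_{4/3}\le CR^{1/4}$, and the same bound for $U'$. By Lemma \ref{LU}, $\|\hat a/U\|_4\le CR^{1/4}$. Hence $\|xe^{-x/R}(a*\tau)\|_2\le CR^{1/2}$, and so $|\tau|([R,2R])\le C$. Since $|\tau|([0,1])\le C$, the result follows. \qed

\begin{lem}\label{Lgamma}
(i) $|\arg d_{1/2}(s)|\le5\pi/12$ on the line $\Re s=3/4$.

(ii) We have $3/5\le\alpha_c<2/3$. There is $s_0\in(\alpha_c,5/6)$ such that, for $1/2<\alpha\le\alpha_c$, $\Re d_\alpha(s_0+ik)>0$ for almost every $k\in\RR$. If $\alpha<\alpha_c$, the infimum over $k$ is positive.

(iii) If $\alpha_c<\alpha<1$, the intervals $(0,\alpha)$ and $(1,1+\alpha)$ lie in the same component of the open set $\Omega=\{s\in\mathbb C:\Re d_\alpha(s)<0\}$.
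\end{lem}
\textbf{Proof of Lemma \ref{Lgamma}.} Euler's formula gives
\begin{equation}\label{euler}
d_\alpha(s)=\lim_{N\to\infty}N^\alpha\prod_{n=0}^N\frac{s-n}{s-n-\alpha}.
\end{equation}
Thus for $\Im s>0$ we have $\arg d_\alpha(s)=-\Theta_\alpha(s)$, where $\Theta_\alpha(s)\in(0,\pi)$ is the total angle under which the intervals $(n,n+\alpha)$, $n\ge0$, are seen from $s$. It is continuous in $(\alpha,s)$ and strictly increasing in $\alpha$. Moreover
\begin{equation}\label{refl}
\Theta_\alpha(r+ik)\le\Theta_\alpha(1+\alpha-r+ik)\qquad\hbox{for }\alpha\le r\le(1+\alpha)/2,
\end{equation}
because the reflection exchanges the first two intervals and moves the point towards the others. We call $r\in[\alpha,1]$ \emph{good} for $\alpha$ if $\Theta_\alpha(r+ik)\le\pi/2$ for all $k>0$.

Let $v=(1-\alpha)/2$ and $s=1-v+ik$. The reflection formula for $\Gamma$ yields
\begin{gather*}
d_\alpha(s)=\frac{1-v+ik}{v+ik}\,\frac{\pi}{|\Gamma(v+ik)|^2\sin\pi(v+ik)},\\
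\Theta_\alpha(s)=\arctan\frac{\alpha k}{v(1-v)+k^2}+\arctan\frac{\tanh\pi k}{\tan\pi v}.
\end{gather*}
For $\alpha=1/2$ the two angles are at most $\pi/6$ and $\pi/4$, which proves (i).

For $\alpha=3/5$ the product of their tangents is less than $0.83\,k\tanh(\pi k)/(0.16+k^2)$. This is at most $0.83\cdot0.96\cdot1.25<1$ if $k\le0.6$, and at most $0.83\cdot1.2<1$ if $k\ge0.6$. Hence $\alpha_c\ge3/5$. For $\alpha=2/3$ and $2/3\le r\le5/6$ we add the angles of the complementary intervals:
\[
\pi-\Theta_{2/3}\Big(r+\frac i2\Big)\le\arctan\frac34+2\arctan\frac13+\frac12\sum_{n\ge1}\Big(\frac1{n-\frac16}-\frac1{n+\frac16}\Big).
\]
The series equals $6-\pi\sqrt3$, so the right hand side is less than $1.567<\pi/2$. By (\ref{refl}) and monotonicity, no point is good for any $\alpha\ge2/3$. Next, as $k\to0^+$,
\[
\Theta_\alpha(\alpha+ik)=\frac\pi2+k\Big(\sum_{n\ge1}\frac{\alpha}{n(n-\alpha)}-\frac1\alpha\Big)+o(k).
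\]
For $\alpha\ge3/5$ the bracket exceeds $\frac32+\frac3{14}-\frac53>0$. Together with (\ref{refl}) this gives
\begin{equation}\label{ends}
\alpha+ik\in\Omega\quad\hbox{and}\quad1+ik\in\Omega\qquad\hbox{for $\alpha\ge3/5$ and small $k>0$.}
\end{equation}
By compactness there is a good point $s_0$ for $\alpha_c$, so $\alpha_c<2/3$. By (\ref{refl}) and (\ref{ends}) we can take $\alpha_c<s_0\le(1+\alpha_c)/2$. The function $\Re d_\alpha(s_0+ik)$ is even and real analytic in $k$, is positive at $k=0$, and tends to $+\infty$ by Stirling's formula. It is nonnegative if $\alpha=\alpha_c$ and positive if $\alpha<\alpha_c$. This proves (ii).

To prove (iii), notice that the finite product in (\ref{euler}) equals $1+\sum_nc_n/(s-n-\alpha)$ with $c_n>0$, since its zeros and poles interlace. Let $s=\alpha+t+ik$, $0<t<1-\alpha$, and $y=k^2$. The real part of the product, multiplied by $t^2+y$, is
\[
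t^2+y+c_0t-\sum_{n=1}^Nc_n(n-t)\frac{t^2+y}{(n-t)^2+y}.
\]
This is convex in $y$ because $n-t>t$. Therefore $(t^2+y)\Re d_\alpha$ is convex in $y$, and $\{k>0:\alpha+t+ik\in\Omega\}$ is an interval. If $\alpha>\alpha_c$ none of these intervals is empty, so the open set $\Omega_+=\Omega\cap\{\alpha<\Re s<1,\ \Im s>0\}$ is connected. The points $\alpha$ and $1$ are a simple pole and a simple zero of $d_\alpha$, so each has a neighbourhood whose intersection with $\Omega$ is connected. By (\ref{ends}) these intersections meet $\Omega_+$. They also meet, respectively, the intervals $(0,\alpha)$ and $(1,1+\alpha)$, on which $d_\alpha<0$. \qed

\section{Interior estimates for the operator $\cL$.}

The main result of this Section bounds the strong norms by the weak norm $\|\cdot\|_*$.

\begin{theo}\label{Tint}
Let $Z$ be admissible and $w(x)=zx^{-\theta}$, with $\Re z\ge0$ and $\theta\in\{0,\alpha\}$. If $u\in L^1$ and $wu+\cB u=F$, then $\|u\|_{X_Z}\le C\cR$, where $C$ does not depend on $z$ and
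\[
\cR=\|u\|_*+\sum_{R<1}\frac{R\,N_Z(F;R)}{|w(R)|+1}+\sup_{R\ge1}\frac{R^{3/2}N_Z(F;R)}{|w(R)|+R^{-1/2}} .
\]
\end{theo}

For $R\ge1$ we use the rescaling
\begin{equation}\label{scale}
\tilde u=R^{3/2}u(R\,\cdot),\qquad\tilde a=R^{3/2}a(R\,\cdot),\qquad\tilde F=R^2F(R\,\cdot),\qquad\zeta=R^{1/2}w(R).
\end{equation}
A tilde also marks the objects associated with $\tilde a$. The equation becomes $\zeta x^{-\theta}\tilde u+\tilde\cB\tilde u=\tilde F$. We have $\tilde a\le Bx^{-3/2}$, and both $\Re\tilde U(i\xi)$ and $|\tilde U(i\xi)|$ are comparable to $\min(R,|\xi|)^{1/2}$. We fix a smooth positive function $\varrho$ on $\RR$, constant outside a compact set and equal to $x^{-\theta}$ on $[1/4,4]$.

\begin{lem}\label{Lmodel}
Let $K\ge1$, $R\ge K^2$ and $\Re\zeta\ge0$. Let $v\in Z(\RR)$ have compact support and set $G=(\zeta\varrho+\tilde\cA)v$. Then
\[
\|v\|_Z\le\frac{C}{|\zeta|+K}\|G\|_Z+C_K\|v\|_{Z_-},
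\]
where $Z_-=H^{-2}$ if $Z=H^\sigma$, and $Z_-=L^2$ if $Z=L^\infty$. The constants do not depend on $R$ or $\zeta$, and $C$ does not depend on $K$.
\end{lem}
\textbf{Proof of Lemma \ref{Lmodel}.} For $v\in L^2$, the number $\langle\zeta\varrho v,v\rangle$ has nonnegative real part, while $\langle\tilde\cA v,v\rangle$ lies in a fixed sector $|\arg|\le\theta_0<\pi/2$. Hence
\begin{equation}\label{energy}
|\zeta|\,\|v\|_2^2+\int\min(R,|\xi|)^{1/2}|\hat v(i\xi)|^2d\xi\le C\,|\langle(\zeta\varrho+\tilde\cA)v,v\rangle| .
\end{equation}
We apply this to $Jv$, where $J=(1-\partial_x^2)^{\sigma/2}$, and separate the frequencies $|\xi|\le K^2$. Since $[\varrho,J]$ maps $H^{\sigma-1}$ into $L^2$, we get
\[
\|v\|_{H^\sigma}\le\frac C{|\zeta|+K}\|G\|_{H^\sigma}+C\|v\|_{H^{\sigma-1}}+C_K\|v\|_{H^{-2}} .
\]
Interpolation removes the middle term.

Let now $Z=L^\infty$. We set $M=\|v\|_\infty$ and $M_\ell=\sup_x\ell^{-1}\int_x^{x+\ell}|v|$, for $\ell\ge1/R$. We argue as in the nonlocal maximum principle of \cite{CV}. Multiplying the equation by $\bar v/|v|$ and taking real parts,
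\[
|G(x)|\ge\int(|v(x)|-|v(x-y)|)\,\tilde a(y)\,dy .
\]
Along points where $|v(x)|\to M$, the part $y<\ell$ has a nonnegative lower limit. That of the part $y>\ell$ is at least $(bM-CM_\ell)\ell^{-1/2}$. Thus
\begin{equation}\label{maxp}
M\le C\big(\ell^{1/2}\|G\|_\infty+M_\ell\big).
\end{equation}
The choice $\ell=K^{-2}$ proves the Lemma if $|\zeta|\le K$. It remains to show that $M\le C\|G\|_\infty/|\zeta|$. Let $\eta$ be a cutoff at scale $\ell$, equal to $1$ on a given interval of length $\ell$. Then $|[\tilde\cA,\eta]v|\le C\ell^{-1/2}M$, and (\ref{energy}) applied to $\eta v$ gives
\[
|\zeta|M_\ell\le C\big(\|G\|_\infty+\ell^{-1/2}M\big).
\]
We insert this in (\ref{maxp}) with $\ell^{1/2}=C_1/|\zeta|$ and $C_1$ large. This choice is allowed if $|\zeta|\le C_1R^{1/2}$. In the opposite case the bound is immediate from $\|\tilde\cA v\|_\infty\le2mR^{1/2}M$. \qed

\noindent\textbf{Proof of Theorem \ref{Tint}.} We may assume $\cR<\infty$. The argument below is carried out first for $Z=L^2$, so that in the other cases we may use $\|u\|_X\le C\cR$. For $Z=H^\sigma$, $\sigma>0$, we may also assume by induction the result for $H^{\sigma-\vartheta}$, where $\vartheta=\min(\sigma,1/2)$.

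\emph{Step 1: a rough bound.} We claim that
\begin{equation}\label{rough}
\sum_{R<1}R\,N_Z(u;R)+\sup_{R\ge1}N_Z(u;R)\le C\cR .
\end{equation}
Since $u=(F+a*u^\circ)/(w+m)$, it suffices to estimate $a*u^\circ$. For $Z=L^2$ we use $\|a*u^\circ\|_2\le C\|u\|_*$, and for $Z=L^\infty$ we use $\|a*u^\circ\|_\infty\le C\|u\|_1$. For $Z=H^\sigma$ we split $a(R\,\cdot)$, on $(0,2)$, into a part supported in $(1/8,4)$, which is bounded in $H^\sigma$, and the pieces $\chi_0(\cdot/\rho)\,a(R\,\cdot)$ with $\rho\le1/8$ dyadic. The Fourier transform of each piece is bounded by $C\rho(1+\rho|\xi|)^{-\sigma}$, so that of their sum is bounded by $C(1+|\xi|)^{-\vartheta}$. Therefore
\begin{equation}\label{gain}
N_{H^\sigma}(a*u^\circ;R)\le C\|u\|_1+CR\max_{|j|\le2}N_{H^{\sigma-\vartheta}}(u;2^jR),
\end{equation}
and (\ref{rough}) follows.

\emph{Step 2: localisation.} Let $K\ge8$ and $R\ge K^2$, and rescale by (\ref{scale}). Take $\chi\in C_0^\infty(1/4,4)$ equal to $1$ on $[1/2,2]$, and $\eta\in C_0^\infty(1/16,8)$ equal to $1$ on $[1/8,4]$. Set $a_2=\eta\tilde a$ and $a_1=(\tilde a-a_2)\one_{(0,1/8)}$, so that $\tilde a=a_1+a_2$ on $(0,4)$. Then
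\begin{gather*}
\chi\tilde\cB\tilde u=\tilde\cA(\chi\tilde u)+E-\chi\,(a_2*\tilde u^\circ),\\
E=\int a_1(y)\big(\chi(x-y)-\chi(x)\big)\tilde u(x-y)\,dy+(\tilde a-a_1)*(\chi\tilde u).
\end{gather*}
Since $\int\min(1,y)\tilde a\,dy\le C$, we have $\|E\|_Z\le C\|\tilde u\|_{Z(1/8,4)}$. For the same reason $[\chi,\tilde\cA]$ is bounded on $Z(\RR)$, uniformly in $R$.

The term $a_2*\tilde u^\circ$ is not uniformly bounded when $a$ is rough, and we remove it with a corrector. We write $a_2=a_3+a_4$ and choose $g$ such that $\tilde\cA g=a_3*\tilde u^\circ$ for $x<4$, as follows.

If $Z=H^\sigma$ we take $a_4=0$ and $\hat g=-\hat a_3\Psi_{\tilde u}/\tilde U$ on the imaginary axis, and we set $\nu=\|u\|_*$. Then $\|g\|_Z\le C\nu$. Moreover $\|\chi\tilde u\|_{H^{-2}}\le C\|\tilde u^\circ\|_{H^{-2}}\le C\nu$.

If $Z=L^\infty$, we let $a_3$ and $a_4$ be the contributions of $a_{\rm r}$ and $a_{\rm s}$. We take $g=\one_{x<4}\,(a_3*\tilde\cU*\tilde u^\circ)$ and $\nu=\|u\|_X$. The function $a_4$ is bounded and Lipschitz uniformly in $R$, so $|a_4*\tilde u^\circ|\le C\nu$ by (\ref{tight}). The measure $\tilde\cU*\tilde u^\circ$ is the image of $\cU*u^\circ$ under $x\mapsto x/R$. Lemma \ref{Ltau} thus gives $\|g\|_2\le C\nu$ and
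\begin{equation}\label{gsup}
\|g\|_\infty\le C\nu\,\|a_3\|_\infty\log R .
\end{equation}

In both cases $v=\chi(\tilde u-g)$ satisfies $\|v\|_{Z_-}\le C\nu$ and
\[
(\zeta\varrho+\tilde\cA)v=\chi\tilde F-E+\chi\,(a_4*\tilde u^\circ)+[\chi,\tilde\cA]g-\zeta\varrho\chi g .
\]
Lemma \ref{Lmodel} then yields
\begin{equation}\label{local}
\|\chi(\tilde u-g)\|_Z\le\frac{C}{|\zeta|+K}\Big(\|\chi\tilde F\|_Z+\|\tilde u\|_{Z(1/8,4)}+(1+|\zeta|)\|g\|_Z\Big)+C_K\nu .
\end{equation}
Up to here we have used only $|a_{\rm r}|\le Cx^{-3/2}$. The logarithm in the definition of admissibility now gives $\|g\|_Z\le C\nu$ for $Z=L^\infty$ as well.

\emph{Step 3: absorption.} Let $n(R)=R^{3/2}N_Z(u;R)$. For $R\ge K^2$ we have proved
\[
n(R)\le C_K\cR+\frac CK\max_{|j|\le2}n(2^jR).
\]
By (\ref{rough}), $n(R)\le CR^{3/2}\cR$ for all $R\ge1$. Hence, for each $R\ge1$, the number $S=\sup\{4^{-|j|}n(2^jR):2^jR\ge1\}$ is finite and satisfies $S\le C_K\cR+16CS/K$. We conclude by taking $K$ large. \qed

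\begin{lem}\label{Lell}
Let $Z$ be admissible and $F\in Y_Z$. The function $\cG F=F/m+\cU_c*F^\circ$ satisfies $\cB\cG F=F$ and $\|\cG F\|_{X_Z}\le C\|F\|_{Y_Z}$.
\end{lem}
\textbf{Proof of Lemma \ref{Lell}.} For $\varepsilon>0$, the measure $\sum_{n\ge0}(m+\varepsilon)^{-n-1}a^{*n}*F^\circ$ is finite and has total mass zero. It is therefore equal to $u_\varepsilon^\circ$, where $u_\varepsilon\in L^1$ and $\varepsilon u_\varepsilon+\cB u_\varepsilon=F$. Since $|\Psi_F(i\xi)|\le C\min(1,|\xi|)\|F\|_Y$, we have $\|u_\varepsilon\|_*\le\sup|\Psi_F/U^2|\le C\|F\|_Y$. Theorem \ref{Tint} with $\theta=0$ gives $\|u_\varepsilon\|_{X_Z}\le C\|F\|_{Y_Z}$. As $\varepsilon\to0$, $u_\varepsilon\to\cG F$ in $L^1$ on bounded intervals and, by this bound, in $L^1(\RR^+)$. The Lemma follows. \qed

\section{Estimating the resolvent of $\cL$.}

We begin with the Liouville theorem. Here $a$ denotes a limit of rescaled functions and need not satisfy (\ref{H}).

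\begin{prop}\label{Pliou}
Let $0\le a\le Bx^{-3/2}$, $a\not\equiv0$, and suppose that either $a=Ax^{-3/2}$ or $\alpha\le\alpha_c$. Let $u$ satisfy $\sup_{R>0}R^{3/2}N_{L^2}(u;R)<\infty$. Fix an integer $n>\alpha+2$ and set $U=\Psi_a$, $V=\Psi_u$ and $P(p)=\int x^{n-\alpha}e^{-px}u\,dx$. If
\begin{equation}\label{limeq}
\zeta P=(-\partial_p)^n(UV)\quad\hbox{for }\Re p>0,
\end{equation}
with $\zeta\ne0$ and $\Re\zeta\ge0$, then $u=0$.
\end{prop}
\textbf{Proof of Proposition \ref{Pliou}.} We have $|U|+|V|\le C|p|^{1/2}$ and
\begin{equation}\label{frac}
V'(p)=\frac1{\Gamma(n-\alpha-1)}\int_0^\infty q^{n-\alpha-2}P(p+q)\,dq .
\end{equation}
Suppose that $V=O(|p|^\theta)$ at infinity, with $0\le\theta\le1/2$, in every sector $|\arg p|\le\pi/2-\varepsilon$. Cauchy's estimates in (\ref{limeq}), followed by (\ref{frac}), give $V'=O(|p|^{\theta-\beta-1})$ in every such sector. So $\theta$ can be replaced by $\max(0,\theta-\beta/2)$. After finitely many steps we obtain, in every sector,
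\[
|V|\le C\min(1,|p|^{1/2}),\qquad|V'|\le C\min(|p|^{-1/2},|p|^{-1-\beta}).
\]
Consequently
\[
M(s)=\frac1{\Gamma(1-s)}\int_0^\infty V'(p)p^{-s}dp
\]
is holomorphic for $-\beta<\Re s<1/2$. Rotating the ray of integration and using Stirling's formula, we see that $M=O(e^{\varepsilon|\Im s|})$ on closed substrips, for every $\varepsilon>0$.

Write $G^\sharp(s)=\int_0^\infty G(p)p^{-s-1}dp$. Then $V^\sharp(s)=-\Gamma(-s)M(s)$ for $0<\Re s<1/2$. For $1/2<\Re s<1$, formula (\ref{frac}), Fubini's theorem and $n$ integrations by parts give
\begin{equation}\label{mellin}
\zeta M(s-\alpha)=\frac\zeta{\Gamma(n-s)}\int_0^\infty P(p)p^{n-s-1}dp=\frac{(UV)^\sharp(s)}{\Gamma(-s)} .
\end{equation}

Suppose first that $\alpha\le\alpha_c$. On the line $\Re s=s_0$ of Lemma \ref{Lgamma}, (\ref{mellin}) reads $\zeta(p^\alpha V)^\sharp=-d_\alpha\,(UV)^\sharp$. By Plancherel's theorem,
\[
\zeta\int_0^\infty U|V|^2p^{\alpha-2s_0-1}dp=-\frac1{2\pi}\int_\RR d_\alpha(s_0+ik)\,|(UV)^\sharp(s_0+ik)|^2dk .
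\]
Taking real parts we find $UV=0$, whence $u=0$.

Suppose now that $a=Ax^{-3/2}$, so that $U=c\sqrt p$ with $c>0$. Then (\ref{mellin}) becomes $\zeta M(s-\beta)=-c\,d_{1/2}(s+\frac12)M(s)$ on $\Re s=1/4$. For small $\varepsilon>0$ the function $G=M/\cos(\varepsilon s)$ decays exponentially in the strip $1/4-\beta\le\Re s\le1/4$. On $\Re s=1/4$ it satisfies
\[
\zeta G(s-\beta)=-\rho(s)G(s),\qquad\rho(s)=c\,d_{1/2}(s+\tfrac12)\frac{\cos\varepsilon s}{\cos\varepsilon(s-\beta)} .
\]
The last quotient is $1+O(\varepsilon)$ uniformly, so $\Re\rho>0$ by Lemma \ref{Lgamma}(i). We integrate the holomorphic function $G(s-\beta)\overline{G(1/2-\bar s)}$ over $\Re s=1/4$ and shift the line to $\Re s=1/4+\beta/2$. This gives
\[
\zeta\int_\RR|G(\tfrac14-\tfrac\beta2+ik)|^2dk=-\int_\RR\rho(\tfrac14+ik)\,|G(\tfrac14+ik)|^2dk .
\]
Taking real parts we find $G=0$. Hence $V=0$ and $u=0$. \qed

\begin{theo}\label{Tres}
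Under the hypotheses of Theorem \ref{T1} there is $z_0>0$ such that, for $\Re z\ge0$, $|z|\ge z_0$ and $f\in X_Z$, the equation
\begin{equation}\label{res}
zu+x^\alpha\cB u=f
\end{equation}
has a unique solution $u\in X$, and $|z|\,\|u\|_{X_Z}\le C\|f\|_{X_Z}$.
\end{theo}
\textbf{Proof of Theorem \ref{Tres}.} By Theorem \ref{Tint}, a solution $u\in X$ satisfies
\begin{equation}\label{ws}
\|u\|_{X_Z}\le C\big(\|f\|_{X_Z}/|z|+\|u\|_*\big).
\end{equation}
Since $\|u\|_*\le C\|u\|_X$, it suffices to treat $Z=L^2$.

\emph{Step 1: high frequencies.} Let $\xi\neq0$, $\ell=\max(1,1/|\xi|)$, $K\ge1$ and $\varphi=\chi_1(x/(K\ell))(1-e^{-i\xi x})$. Then
\[
\Big|\int x^\alpha\varphi\,\cB u\,dx\Big|\le C_K\ell^{\alpha-1}\|u\|_X .
\]
This is clear if $|\xi|\ge1$. If $|\xi|<1$, then $x^\alpha\varphi=\ell^\alpha\Phi(x/\ell)$ with $\|\Phi\|_{C^{1,1/2}}\le C_K$, and we use (\ref{weak})--(\ref{delta}). Estimating the region $x>K\ell$ by (\ref{tight}), we deduce from (\ref{res}) that
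\begin{equation}\label{high}
\Big|\frac{\Psi_{u-f/z}(i\xi)}{U(i\xi)}\Big|\le\Big(\frac C{K^{1/2}}+\frac{C_K\ell^\beta}{|z|}\Big)\Big(\|u\|_X+\frac{\|f\|_X}{|z|}\Big).
\end{equation}

\emph{Step 2: the a priori estimate.} If it fails, there are solutions with $|z_j|\to\infty$, $\|u_j\|_X=1$ and $\|f_j\|_X/|z_j|\to0$. By (\ref{ws}) there are $\xi_j\neq0$ such that
\begin{equation}\label{contra}
|\Psi_{u_j}(i\xi_j)/U(i\xi_j)|\ge c>0 .
\end{equation}
Let $R_j=|z_j|^{1/\beta}$. By (\ref{high}), the sequence $\eta_j=R_j\xi_j$ is bounded. We rescale $u_j$ and $a$ by (\ref{scale}) with $R=R_j$, and $f_j$ in the same way as $u_j$. With $\zeta_j=z_j/|z_j|$ this gives
\begin{equation}\label{resj}
\zeta_j\tilde u_j+x^\alpha\tilde\cB_j\tilde u_j=\tilde f_j/|z_j| .
\end{equation}
Along a subsequence $\zeta_j\to\zeta$, and $\tilde u_j\rightharpoonup u_\infty$, $\tilde a_j\rightharpoonup a_\infty$ weakly in $L^2_{loc}(0,\infty)$. By (\ref{tight}), for $\varepsilon\in(0,1)$ and large $j$,
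\begin{equation}\label{tails}
\int_{x\notin[\varepsilon,1/\varepsilon]}\min(1,x)^{3/4}(|\tilde u_j|+\tilde a_j)\,dx\le C\varepsilon^{1/4}.
\end{equation}
It follows that $a_\infty\not\equiv0$, that $a_\infty=Ax^{-3/2}$ if (\ref{A}) holds, and that $\Psi_{\tilde u_j}$ and $\Psi_{\tilde a_j}$ converge to $\Psi_{u_\infty}$ and $\Psi_{a_\infty}$ locally uniformly in $\Re p>0$. Testing (\ref{resj}) with $x^{n-\alpha}e^{-px}$ we obtain (\ref{limeq}) in the limit. Hence $u_\infty=0$.

By (\ref{weak}) and Lemma \ref{LU}, the left hand side of (\ref{contra}) is at most
\[
C\,\frac{|\Psi_{\cB u_j}(i\xi_j)|}{|\xi_j|}=C\,\Big|\int\psi_j\,\tilde\cB_j\tilde u_j\,dx\Big|,\qquad\psi_j=\frac{1-e^{-i\eta_jx}}{\eta_j}.
\]
We split $\psi_j$ by means of $\chi_1(x/K)$. Since $|\psi_j|\le x$, equation (\ref{resj}) shows that the outer part contributes at most $CK^{-\beta}$. The functions $\chi_1(x/K)\psi_j$ converge in $C^2$ along a subsequence. Their contribution tends to zero by (\ref{weak}), (\ref{delta}) and (\ref{tails}), because $\tilde u_j(x)\tilde a_j(y)\rightharpoonup0$ in $L^2_{loc}((0,\infty)^2)$. For large $K$ this contradicts (\ref{contra}).

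\emph{Step 3: existence.} We look for $u=\cG F$ with $F\in Y$. With $\mathcal KF=\cU_c*F^\circ$ and $\rho=(z/m+x^\alpha)^{-1}$, equation (\ref{res}) becomes
\[
F+z\rho\,\mathcal KF=\rho f\in Y .
\]
By Lemma \ref{Lell}, the operator $\one_{x>r}\,\rho\,\mathcal K$ has norm $O(r^{-\beta})$ on $Y$. Since $\cU_c$ is locally square integrable, $\mathcal K$ is compact from $L^1$ to $L^2(0,r)\subset Y$. Thus $\rho\,\mathcal K$ is compact on $Y$. Step 2 gives injectivity, and the Fredholm alternative concludes the proof. \qed

\section{Proof of Theorem \ref{T1}.}

\textbf{Existence.} Let $\cM u=-x^\alpha\cB u$, with its maximal domain in $X_Z$. We use the following standard result (cf. \cite[Section 2.1]{Lu}). If $\|z(z-\cM)^{-1}\|$ is bounded on a half plane $\Re z\ge z_0$, then $\cM$ generates an analytic semigroup $S(t)$. It commutes with $\cM$, its Laplace transform is the resolvent, and
\[
\|S(t)\|+t\|\cM S(t)\|\le Ce^{\kappa t},\qquad\cM\int_0^tS(s)f\,ds=S(t)f-f .
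\]
The domain need not be dense, and strong continuity at $t=0$ is not asserted. By Theorem \ref{Tres} this result applies here.

We claim that, with $\varepsilon=\frac12\min(1,1/\beta)$ and after increasing $\kappa$, every $F\in Y_Z$ supported in $[R/2,2R]$, $R\ge1$, satisfies
\begin{equation}\label{smooth}
\|S(t)x^\alpha F\|_{X_Z}\le Ce^{\kappa t}R^\beta(1+tR^\beta)^{-1-\varepsilon}\|F\|_{Y_Z}.
\end{equation}
This is clear for $t\le R^{-\beta}$, and the case $t>1$ follows from the case $t=1$. Let then $R^{-\beta}\le t\le1$. Whenever $x^\alpha G\in X_Z$ and $G\in Y_Z$ we have $x^\alpha G=-\cM\cG G$, and so
\begin{equation}\label{one}
\|S(t)x^\alpha G\|_{X_Z}\le Ct^{-1}\|G\|_{Y_Z}\qquad(0<t\le1).
\end{equation}
Set $r=(Rt^{-1/\beta})^{1/2}\in[1,R]$, and let $F_1$ be the multiple of $\chi_0(x/r)$ with the same integral as $F$. Then $\|F_1\|_{Y_Z}\le C(r/R)\|F\|_{Y_Z}$. Since $F-F_1$ has zero integral, $v=\cG(F-F_1)$ vanishes for $x<r/2$. Hence $\|x^{-\alpha}v\|_{Y_Z}\le Cr^{-\beta}\|F\|_{Y_Z}$. We write
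\[
S(t)x^\alpha F=S(t)x^\alpha F_1-\cM S(t/2)\,S(t/2)v
\]
and apply (\ref{one}) to $F_1$ and to $x^{-\alpha}v$. This gives the bound $Ct^{-1}\big(r/R+(tr^\beta)^{-1}\big)\|F\|_{Y_Z}$, which implies (\ref{smooth}).

Let now $\mu_R=\chi_0(x/R)\mu$ and
\[
x^\alpha h(t)=S(t)x^\alpha h_0+\sum_R\int_0^tS(t-s)\,x^\alpha\mu_R(s)\,ds .
\]
The integrals are taken in $X$, on which the norm of $X_Z$ is lower semicontinuous. For $R<1$ we use $\|x^\alpha\mu_R\|_{X_Z}\le CR^{1+\alpha}N_Z(\mu;R)$. For $R\ge1$ we use (\ref{smooth}) and divide $(0,t)$ into intervals of length $R^{-\beta}$. The series thus converges uniformly in $t$, and (\ref{main}) holds. Each term solves the integrated equation with its own datum and source. Since $\cB$ is bounded on $L^1$, $h$ is a solution of (\ref{lin}).

\medskip
For the uniqueness we need bounded eigenfunctions of the operator
\[
\cP\phi(x)=x^\alpha\int_0^\infty\big(\phi(x+y)-\phi(x)\big)a(y)\,dy .
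\]

\begin{lem}\label{Lphi}
There are functions $\phi_z(x)$, holomorphic in $\Re z>0$, such that $\cP\phi_z=z\phi_z$ and $|\phi_z|\le\phi_{\Re z}\le1$. For $x\ge1$ they satisfy, with $C_0=(1-2^{-\beta})^{-1}$,
\[
|1-\phi_z(x)|\le C_0|z|x^{-\beta}/b,\qquad\phi_z(x)\ge\exp(-C_0zx^{-\beta}/b)\quad\hbox{if }z>0 .
\]
\end{lem}
\textbf{Proof of Lemma \ref{Lphi}.} Let $x_0=x,x_1,\dots$ be a random walk whose steps have density $a/m$. Let $e_n$ be standard exponential variables, independent of each other and of the walk, and set $T_x=\sum_{n\ge0}e_n/(mx_n^\alpha)$. For $x\ge1$, the steps larger than $x_n$ give
\[
\mathbb E\big[x_n^{-\beta}-x_{n+1}^{-\beta}\,\big|\,x_n\big]\ge\frac{b}{C_0\,m\,x_n^\alpha}.
\]
Summing in $n$ we get $\mathbb ET_x\le C_0x^{-\beta}/b$. In particular $T_x$ is finite almost surely for every $x>0$. We set $\phi_z(x)=\mathbb Ee^{-zT_x}$. The equation follows by conditioning on the first step. The bounds follow from $|1-e^{-zT}|\le|z|T$ and Jensen's inequality. \qed

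Let $D(z)=\int\phi_za\,dx$. Since $|\phi_z|\le2mx^\alpha/|z|$, formula (\ref{weak}) gives, whenever $x^\alpha h\in L^1$,
\begin{equation}\label{dual}
\int\phi_z\,\cL h\,dx=z\int\phi_zh\,dx-D(z)\int x^\alpha h\,dx .
\end{equation}

\noindent\textbf{Uniqueness.} Let $h$ be a solution with $h_0=0$ and $\mu=0$, and set $I(t)=\int x^\alpha h\,dx$. Then $h\in C([0,T];L^1)$, and (\ref{dual}) gives
\[
\int\phi_zh(T)\,dx=-D(z)\int_0^Te^{z(T-t)}I(t)\,dt .
\]
Lemma \ref{Lphi} and (\ref{H}) yield $D(z)\ge cz^{-1/(2\beta)}$ for $z\ge1$. The last integral is therefore an entire function of exponential type with polynomial growth on the positive axis. It is bounded on $\Re z\le0$ and tends to zero as $z\to-\infty$. By the Phragm\'en--Lindel\"of principle in the two remaining quadrants it is a polynomial, and hence zero. Thus $I=0$ and $\partial_th=a*(x^\alpha h)-mx^\alpha h$. Gronwall's lemma in $L^1(0,r)$, for each $r$, gives $h=0$. \qed

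\section{Proof of Theorem \ref{T2}.}

We shall construct $a$ so that $D$ has zeros with arbitrarily large real part. Here $\alpha_c<\alpha<1$, so that $\beta<1/2$. For each integer $L\ge4$ take a smooth function $0\le b_L\le x^{-1-\alpha}$, supported in $[1,2L]$ and equal to $x^{-1-\alpha}$ on $[2,L]$. Set $R_j=(2L)^{j^2}$ and
\[
a(x)=L^{-\beta}x^\alpha(1+x)^{-\alpha-3/2}+\sum_{j\ge1}R_j^{-3/2}b_L(x/R_j).
\]
Then $f_0=x^{-\alpha}a$ is smooth and satisfies (\ref{twosided}), and every $Z$ is admissible.

In Steps 1 and 2, $\cP$ and $\phi_z$ are those associated with the function $a_j=R_j^{3/2}a(R_j\,\cdot)$, which we write as $b_L+r_j$. The corresponding function $D$ is $D_{L,j}(z)=R_j^{1/2}D(R_j^\beta z)$. Constants are independent of $L$ and $j$. We have $a_j\le2x^{-3/2}$ and $r_j\ge cL^{-\beta}x^{-3/2}\one_{x\ge1}$. Moreover $r_j\to L^{-\beta}x^{-3/2}$ pointwise as $j\to\infty$. By dominated convergence there is $j(L)$ such that, for $j\ge j(L)$,
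\begin{equation}\label{rj}
\int\min\big((y/x)^\alpha,(y/x)^\beta\big)\,r_j(y)\,dy\le CL^{-\beta}x^{-1/2}\qquad(1\le x\le L).
\end{equation}
The function $W(s)=\Gamma(-\alpha)d_\alpha(s)$ is given, for $0<s<\alpha$, by
\[
W(s)=\int_0^\infty\big((1+y)^s-1\big)y^{-1-\alpha}dy .
\]
It is an increasing bijection from $(0,\alpha)$ onto $(0,\infty)$.

\emph{Step 1: the size of $D_{L,j}$.} We claim that $D_{L,j}$ is bounded on compact subsets of $\Re z>0$, uniformly in $L$ and $j$, and that
\begin{equation}\label{logD}
\lim_{L\to\infty}\frac{\log D_{L,j}(W(s))}{\log L}=-s\qquad\hbox{for }0<s<\beta,\hbox{ uniformly in }j\ge j(L).
\end{equation}
We use a comparison principle. Let $z>0$ and let $\psi$ be real and bounded, with $\cP\psi\ge z\psi$ on a bounded interval $J$ and $\psi\le0$ to the right of $J$. Then $\psi\le0$ on $J$. Indeed, with $m_j=\int a_j$ we have $\psi\le\frac{m_jx^\alpha}{z+m_jx^\alpha}\sup_J\psi_+$ on $J$, and the quotient stays away from $1$.

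The function $\psi_1=\min(1,(x/\delta)^\alpha)$ is subadditive, so $\cP\psi_1\le x^\alpha\int\psi_1a_j\le C\delta^\beta\psi_1$ on $(0,\delta)$. Taking $C\delta^\beta=z$ we get $\phi_z\le\psi_1$. This proves the first claim.

Let $z=W(s)$ and $0<s'<s<s''<\beta$. Below, $\delta$ is small and independent of $L$, and $L$ is large. By (\ref{rj}), the function $\psi_2=\min(1,(x/(\delta L))^{s'})$ satisfies
\[
\cP\psi_2\le\big(W(s')+C\delta^\beta\big)\psi_2\le z\psi_2\quad\hbox{on }[1,\delta L].
\]
Hence $\phi_z\le\psi_2$ for $x\ge1$, and
\[
D_{L,j}(z)\le\int\psi_2b_L+\int\psi_1r_j\le CL^{-s'}+CL^{-\beta}.
\]
For $\psi_3=\min(1,(x/L)^{s''})$ we keep only the jumps $2\le y\le L-x$ of $b_L$:
\[
\cP\psi_3\ge\psi_3\int_{2\delta}^{1/\delta-1}\big((1+y)^{s''}-1\big)y^{-1-\alpha}dy\ge z\psi_3\quad\hbox{on }[1/\delta,\delta L].
\]
Lemma \ref{Lphi} with $b=cL^{-\beta}$ gives $\phi_z\ge c_\delta>0$ for $x\ge\delta L$. Hence $\phi_z\ge c_\delta\psi_3$ for $x\ge1/\delta$, and $D_{L,j}(z)\ge cL^{-s''}$. This proves (\ref{logD}).

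\emph{Step 2: zeros.} Let $Q_L=\{1/L<\Re z<L,\ |\Im z|<L\}$. Suppose that for every $L$ there is $j\ge j(L)$ such that $D_{L,j}$ does not vanish in $Q_L$. Then $s_L=-\log D_{L,j}/\log L$, taken real on the real axis, is holomorphic in $Q_L$. By Step 1 the real parts of these functions are locally bounded below, and $s_L\to W^{-1}$ on $(0,W(\beta))$. By the theorems of Montel and Vitali, $s_L$ converges to a function $s(z)$ holomorphic on $\Re z>0$. By analytic continuation, $W(s(z))=z$ on that half plane and $s(z)\in(0,\alpha)$ for all $z>0$.

The range of $s$ is an open subset of $\Omega=\{\Re W>0\}$. It is also closed in $\Omega$, because $s(z_k)\to s^*\in\Omega$ implies $z_k\to W(s^*)$. By Lemma \ref{Lgamma}(iii) it contains a point $s^*\in(1,1+\alpha)$. But then $W(s^*)>0$ and $s^*=s(W(s^*))\in(0,\alpha)$, a contradiction.

We can therefore fix $L$ such that $D_{L,j}$ vanishes somewhere in $Q_L$ for every $j\ge j(L)$. For the corresponding $a$, the function $D$ has zeros $z_j$ with $\Re z_j\ge R_j^\beta/L$ and $|z_j|\le2LR_j^\beta$.

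\emph{Step 3: nonexistence.} Let $\phi_z$ now be associated with $a$, and let $\mathcal S$ be the Fr\'echet space of real Schwartz functions supported in $[1,\infty)$. If $\mu\in\mathcal S$ and $h$ is a solution on $[0,T]$ with $h_0=0$, then $h(t)\in L^1$ and, by (\ref{dual}),
\[
\int\phi_{z_j}h(t)\,dx=\Lambda_{j,t}(\mu):=\frac{e^{z_jt}-1}{z_j}\int\phi_{z_j}\mu\,dx .
\]
Thus $\sup_j|\Lambda_{j,t}(\mu)|<\infty$ for $t\le T$. On the other hand, let $\mu_j$ be the translate to $x=C_1R_j$ of a fixed nonnegative bump of integral one. If $C_1$ is large, Lemma \ref{Lphi} gives $|\int\phi_{z_j}\mu_j|\ge1/2$, while each seminorm of $\mu_j$ grows only as a power of $R_j$. So the family $(\Lambda_{j,t})_j$ is not equicontinuous for any $t>0$. By the Banach--Steinhaus and Baire theorems there is $\mu\in\mathcal S$ with $\sup_j|\Lambda_{j,1/k}(\mu)|=\infty$ for all $k\in\mathbb N$. For this $\mu$ there is no solution. \qed

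\section{Proof of Proposition \ref{P3}.}

(i) If $\int\omega\,dx/x<\infty$, then $\mu\in\mathcal Y_{L^2}(T)$ and Theorem \ref{T1} applies. Conversely, let $h$ be a solution with $x^\alpha h$ bounded in $X$. Then $(1+x)h(T)\in L^1$ and, for $0<p<1$,
\[
T\Psi_\mu(p)=\Psi_{h(T)}(p)+U(p)\int_0^T\Psi_{x^\alpha h(t)}(p)\,dt\le Cp .
\]
Dividing by $p$ and letting $p\to0$ we get $\int x\mu\,dx<\infty$.

(ii) Choose large numbers $R_j$ with $R_{j+1}\ge32R_j$, and $0<\varepsilon_j\le\min(1,\omega(R_j))$, such that $\varepsilon_j\to0$ and $\Lambda_j=\varepsilon_j\log R_j\to\infty$. With $\rho$ dyadic, set
\begin{gather*}
\gamma_j(y)=\cos(\log y)\sum_{R_j^{1/3}\le\rho\le R_j^{2/3}}\chi_0(y/\rho),\\
a=x^{-3/2}\one_{x>1}+\sum_j\varepsilon_jR_j^{-3/2}\gamma_j(R_j-x).
\end{gather*}
This function has the required properties, and we denote its last sum by $a_{\rm r}$. Let $u_0=x^{i-3/2}\one_{x>1}$, $z_j=R_j^\beta$ and $u_j=z_j(z_j-\cM)^{-1}u_0$. By Theorem \ref{Tres}, $\|u_j\|_X\le C$. Let $\tau_j=\cU*u_j^\circ$.

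As $p\to0$ we have $\Psi_{u_0}(p)=-\Gamma(i-\frac12)p^{1/2-i}+O(p)$ and $U(p)\sim2\sqrt{\pi p}$. Hence (\ref{high}) gives, for each $\xi\ne0$,
\[
\hat\tau_j(i\xi/\rho)=c_1(i\xi/\rho)^{-i}+o(1)\qquad(j\to\infty),
\]
uniformly for $R_j^{1/3}\le\rho\le R_j^{2/3}$, with $c_1\ne0$. The functions $\hat\tau_j$ are uniformly bounded, and $(i\xi)^{-i}$ is the Fourier transform of the distribution $y_+^{i-1}/\Gamma(i)$. We apply Parseval's identity and dominated convergence to each term of $\gamma_j$, and add the results:
\[
\int\gamma_j\,d\tau_j=\frac{c_1}{\Gamma(i)}\int\gamma_j(y)y^{i-1}dy+o(\log R_j)=\Big(\frac{c_1}{6\Gamma(i)}+o(1)\Big)\log R_j .
\]
Consider Step 2 of the proof of Theorem \ref{Tint} with $u=u_j$, $R=R_j$, $\zeta=1$ and $Z=L^\infty$. The corrector $g$ is continuous on $x<4$, and $|g(1)|=\varepsilon_j|\int\gamma_j\,d\tau_j|\ge c\Lambda_j$. By (\ref{gsup}), $\|g\|_\infty\le C\Lambda_j$. With $M_j=\|\tilde u_j\|_{L^\infty(1/8,4)}$, inequality (\ref{local}) gives
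\[
c\Lambda_j-M_j\le\frac CK(1+M_j+\Lambda_j)+C_K .
\]
Fixing $K$ large we conclude that $M_j\to\infty$.

Suppose that $S(t)u_0$ is bounded in $X_{L^\infty}$ for $t\le T$. We have
\[
u_j=z_j\int_0^Te^{-z_jt}S(t)u_0\,dt+e^{-z_jT}v_j,\qquad v_j=z_j(z_j-\cM)^{-1}S(T)u_0 .
\]
The functions $v_j$ are bounded in $X$, and $v_j=(z_jS(T)u_0+x^\alpha(a*v_j^\circ))/(z_j+mx^\alpha)$. They are therefore uniformly bounded on $x\ge1$. It follows that $M_j\le C+CR_j^{3/2}e^{-z_jT}$, a contradiction. \qed

\section{Proof of Theorem \ref{T4}.}

Here $1/2<\alpha<\alpha_c<2/3$. Let $s_0<5/6$ be as in Lemma \ref{Lgamma}, and let $\gamma=\inf_k\Re d_\alpha(s_0+ik)>0$. For functions of $p>0$ we define
\[
\cD G(p)=\frac1{|\Gamma(-\alpha)|}\int_0^\infty\big(G(p)+G(q)-G(p+q)\big)q^{-1-\alpha}dq .
\]
Then $\cD\Psi_f=\Psi_{x^\alpha f}$. In particular $\cD p^s=d_\alpha(s)p^{s-\alpha}$ for $\alpha<\Re s<1$. Suppose that $G$ is real and that $G$ and $pG'$ belong to $\mathcal H=L^2(p^{-2s_0-1}dp)$. Then
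\[
\|G+G(q\,\cdot)-G((1+q)\,\cdot)\|_{\mathcal H}\le C_G\min(1,q^{s_0}).
\]
After the change $q\mapsto pq$, the integral defining $p^\alpha\cD G$ thus converges in $\mathcal H$, and $(p^\alpha\cD G)^\sharp=d_\alpha G^\sharp$ on $\Re s=s_0$. Plancherel's theorem gives
\begin{equation}\label{coer}
\int_0^\infty G\,\cD G\;p^{\alpha-2s_0-1}dp\ge\gamma\|G\|_{\mathcal H}^2 .
\end{equation}

Let $f$ be any weak solution, and set $U=\Psi_{x^\alpha f}$ and $w=U^2/2$. The weak formulation gives $\partial_t\Psi_f=-w$. We have $0\le pU'\le U\le C\min(1,p^{1-\alpha})$ and $\int_0^Tw\,dt\le\Psi_{f(0)}\le Cp$. Therefore
\[
w+p|w'|\le C\min(1,p^{2-2\alpha}),\qquad\int_0^T(w+p|w'|)\,dt\le Cp .
\]
Since $2-2\alpha>\alpha$, it follows that $|\cD w|\le C$ and $\int_0^T|\cD w|\,dt\le Cp^{1-\alpha}$. Fubini's theorem gives $\partial_tU=-\cD w$. Since $3-2\alpha-2s_0>0$, the functions $w$ and $pw'$ belong to $L^2(0,T;\mathcal H)$.

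Let now $f_2$ be a weak solution with $f_2(0)=f_1(0)$. We set $G=w_2-w_1$ and
\[
E=\tfrac16(U_2-U_1)^2(U_2+2U_1),\qquad\mathcal E(t)=\int_0^\infty E\,p^{\alpha-2s_0-1}dp .
\]
A direct computation gives
\[
\partial_tE=-G\,\cD G-\tfrac12(U_2-U_1)^2\,\cD w_1 .
\]
The time integral of the modulus of each term on the right is at most $C\min(1,p^{3-3\alpha})$, which is integrable against $p^{\alpha-2s_0-1}dp$. So $\mathcal E$ is absolutely continuous and $\mathcal E(0)=0$. Using (\ref{coer}) and $G^2\ge\frac14U_1^2(U_2-U_1)^2$ we obtain
\begin{equation}\label{entropy}
\mathcal E'(t)\le\int_0^\infty(U_2-U_1)^2\Big(\frac12|\cD w_1|-\frac\gamma4\,U_1^2p^{-\alpha}\Big)p^{\alpha-2s_0-1}dp .
\end{equation}

We now use the hypothesis on $f_1$. We have $U_1=p\int_0^\infty e^{-px}\int_x^\infty y^\alpha f_1(t,dy)\,dx$. As $p\to0$ this gives $p^{-1/2}U_1\to\sqrt\pi A(t)$ and $p^{1/2}U_1'\to\sqrt\pi A(t)/2$, uniformly in $t$. Hence $w_1'$ is bounded and converges uniformly in $t$ as $p\to0$. The quantity
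\[
\frac{w_1(p)+w_1(pq)-w_1(p+pq)}p=\frac1p\int_0^{p\min(1,q)}\big(w_1'(r)-w_1'(r+p\max(1,q))\big)\,dr
\]
is then bounded by $C\min(1,q)$, and tends to zero uniformly in $t$ for each $q$. By dominated convergence, $\sup_t|\cD w_1|=o(p^{1-\alpha})$ as $p\to0$.

Since $U_1^2\ge cp$ for small $p$, the bracket in (\ref{entropy}) is negative for $p\le p_0$, with $p_0>0$ independent of $t$. For $p\ge p_0$ it is at most $CU_1$, because $\cD w_1$ is bounded and $U_1$ is increasing in $p$. As $U_1(U_2-U_1)^2\le3E$, we obtain $\mathcal E'\le C\mathcal E$. Thus $\mathcal E=0$, so that $U_1=U_2$ and $f_1=f_2$. \qed

\end{document}
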